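\documentclass[11pt]{article}

\usepackage{a4}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\F{{\mathbb F}}
\newcommand\cA{{\cal A}}
\newcommand\cH{{\cal H}}
\newcommand\cM{{\cal M}}
\newcommand\cN{{\cal N}}
\newcommand\cO{{\cal O}}
\newcommand\cR{{\cal R}}
\newcommand\cX{{\cal X}}
\newcommand\cY{{\cal Y}}
\newcommand\fa{{\mathfrak a}}
\newcommand\fh{{\mathfrak h}}
\newcommand\fm{{\mathfrak m}}
\newcommand\lto{\longrightarrow}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Res}{Res}
\newcommand\defect{{\rm def}}
\newcommand\qed{\hfill$\square$}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

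\begin{document}

\title{Lifting abelian varieties with several line bundles\\
or with real multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.}
By a theorem of Mumford and of Norman and Oort, an abelian variety in
characteristic $p$ lifts to characteristic zero together with any one ample
line bundle. We determine, for every dimension, $p$-rank and prime $p$, how
many further line bundles can always be lifted along with it. In particular,
all principally polarized abelian varieties of dimension $g$ lift with any
given symmetric endomorphism if and only if $g \le 4$. We also prove a
flatness theorem for Hilbert modular schemes attached to non-maximal orders,
and show that real multiplication by an arbitrary cubic order lifts.

\vskip.4cm

\section{Introduction}

A classical problem about abelian varieties in characteristic $p$ is to
decide which additional structures can be carried along when one lifts them
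to characteristic zero. In terms of moduli spaces, one asks whether the
scheme defined by the obvious moduli problem has irreducible components
which lie entirely in characteristic $p$.

Deuring \cite{Deu} showed that an elliptic curve lifts together with any one
endomorphism. Mumford \cite{Mu}, and Norman and Oort \cite{NO}, showed that an
abelian variety lifts together with any one polarization. For K3 surfaces the
analogous theorem of Deligne \cite{D} has been extended to ten line bundles by
Lieblich and Olsson \cite{LOl}. For abelian varieties of dimension at least
three, already the case of two line bundles seems to have been open. Given a
polarization, a second line bundle amounts to a symmetric quasi-endomorphism,
so this is also the question whether Deuring's theorem has a totally real
analogue. Related questions on lifting symmetric endomorphisms are raised by
Milne (\cite{Mi}, Questions 2.17).

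The earlier positive results which we know of require that the $p$-rank be
large (the canonical lift of Serre and Tate, and Oswal and Shankar \cite{OS}
in the almost ordinary case), or allow a preliminary isogeny (see \cite{CCO}),
or assume that a maximal order acts (Rapoport \cite{R}, Deligne and Pappas
\cite{DP}, Yu \cite{Y}). The ring generated by a given endomorphism is usually
far from maximal, and for complex multiplication Oort \cite{O2} proved that
the isogeny cannot be avoided. For line bundles we obtain a complete answer.

\begin{thm}\label{thmA}
Let $A$ be an abelian variety of dimension $g$ and $p$-rank $g-h$ over an
algebraically closed field of characteristic $p$. Let $L_1, \dots, L_r$ be
line bundles on $A$, with $L_1$ ample. Then $(A, L_1, \dots, L_r)$ lifts to
characteristic zero in each of the following cases:

i) $r = 1$ or $h \le 1$,

ii) $r \le 3$ and $h \le 2$,

iii) $r = 2$ and $h \le 3$,

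iv) $r = 2$, $h \le 4$, and the degree of $L_1$ is prime to $p$.

\noindent
Conversely, for all $p$, $g \ge h$ and $r$ not covered by i)--iii) there is
a tuple over $\overline{\F}_p$ which does not lift. Unless $(h,r) = (4,2)$,
there is one where $L_1$ defines a principal polarization.
\end{thm}

Case i) is essentially contained in the work quoted above, and ii) is parallel
to the theory of K3 surfaces. The main points are iii), iv) and the converse.

Now let $O$ be an order in a totally real field of degree $g$, and let $\cH_O$
be the moduli scheme of principally polarized abelian varieties of dimension
$g$ with real multiplication by $O$. If $O$ is maximal at $p$, then $\cH_O$ is
a flat local complete intersection at $p$, by \cite{DP}. The next theorem
places no restriction on the conductor.

\begin{thm}\label{thmB}
Let $\overline{O} = \prod_j \F_{p^{f_j}}[t]/(t^{e_j})$, with
$\sum e_j f_j = g$. The following are equivalent.

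i) For every $j$, either $e_j \le 3$ or $(e_j, f_j) = (4,1)$.

ii) For every order $O$ with $O/pO \cong \overline{O}$, the scheme $\cH_O$ is
a flat local complete intersection at $p$.

iii) For every such order, all points of $\cH_O$ in characteristic $p$ lift
to characteristic zero.
\end{thm}

For instance, $\cH_{\Z[\alpha]}$ is flat at all primes whenever $\alpha$ is
a totally real algebraic integer of degree at most $4$. In degree $3$ we can
also treat the orders whose reduction is not of the above shape.

\begin{thm}\label{thmC}
A principally polarized abelian threefold with real multiplication by an
arbitrary order in a totally real cubic field lifts to characteristic zero,
together with the polarization and the action of the order.
\end{thm}

We do not know whether $\cH_O$ is flat as a scheme for all cubic orders, nor
whether theorem \ref{thmC} holds for all quartic orders.

As in \cite{NO} and \cite{D}, the proofs compare a number of equations with
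the dimension of a locus in characteristic $p$. One cannot simply deform to an
ordinary abelian variety: for suitable quartic orders, $\cH_O$ is flat although
its special fibre has a supersingular irreducible component. We work instead
at a point which lies on only one irreducible component, and consider
deformations which are direct sums; this device was used for local models by
G\"ortz \cite{G2}. Section \ref{equations} bounds the dimension of the space
of such deformations from below. Section \ref{newton} bounds it from above,
by a version of Oort's almost product structure \cite{O3} which allows
arbitrary orders. Here we rely on results of Caraiani and Scholze \cite{CS},
and on the dimension formula for Rapoport-Zink spaces. The lifting statements
are proved in sections \ref{lifting} and \ref{cubic}, and the counterexamples
are constructed in section \ref{counter}. All primes, including $p=2$, are
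allowed.

\section{Definitions}

An object over an algebraically closed field $K$ of characteristic $p$ is said
to {\em lift} if it is the special fibre of an object over the ring of
integers of a finite extension of $W(K)[1/p]$.

Let $k = \overline{\F}_p$ and $W = W(k)$. A scheme locally of finite type over
$W$ is {\em topologically flat} if its generic fibre is dense. A $K$-valued
point lifts if and only if it lies in the closure of the generic fibre. So all
our lifting statements are statements of topological flatness, and it suffices
to consider $k$-valued points.

We fix $n \ge 3$ prime to $p$, and tacitly equip all abelian schemes with a
basis of their $n$-torsion. We denote by $\cM_{g,r}$ the $W$-scheme of tuples
$(A, \phi_1, \dots, \phi_r)$, where $A$ is an abelian scheme of dimension $g$,
the $\phi_i \colon A \lto A^\vee$ are symmetric homomorphisms, and $\phi_1$
is a polarization. Over an algebraically closed field, every symmetric
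homomorphism is the homomorphism $\phi_L$ attached to some line bundle $L$.

For an order $O$ in a totally real field $F$ of degree $g$, we denote by
$\cH_O$ the $W$-scheme of triples $(A, \lambda, \iota)$, where $(A,\lambda)$ is
a principally polarized abelian scheme of dimension $g$ and
$\iota \colon O \lto \End(A)$ is a ring homomorphism whose image is fixed
pointwise by the Rosati involution. Both schemes are locally of finite type.
By complex uniformization, the generic fibre of $\cH_O$ has pure dimension $g$.

For a $p$-divisible group or an abelian variety $X$ over $k$, let $\Def(X)$ be
the spectrum of its universal deformation ring. If $A/k$ has $p$-rank $g-h$,
there is a canonical decomposition
$$ A[p^\infty] = X \oplus X^{\rm ord}, $$
where $X^{\rm ord}$ is ordinary, and $X$ has dimension $h$, height $2h$ and all
slopes strictly between $0$ and $1$. By the Serre-Tate theorem, adding the
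canonical lift of $X^{\rm ord}$ defines a closed immersion
$$ \Def(X) = \Spec W[[t_1, \dots, t_{h^2}]] \lto \Def(A). $$
If $z$ is a $k$-valued point of $\cM_{g,r}$ or of $\cH_O$ with underlying
abelian variety $A$, then the spectrum of the complete local ring
$\widehat{\cO}_z$ is a closed subscheme of $\Def(A)$, too. We put
$$ Z(z) = \Spec \widehat{\cO}_z \cap \Def(X). $$

\section{The number of equations}
\label{equations}

We first recall the obstruction theory of homomorphisms and line bundles (see
\cite{O1}, \S 2, and \cite{Me}, chapter V). Let $S$ be a local Artin
$W$-algebra with residue field $k$, and let $I \subset S$ be an ideal killed by
the maximal ideal. Suppose we are given deformations over $S$ of abelian
varieties $A$ and $A'$. A homomorphism $u$ between their reductions modulo $I$
lifts to $S$ if and only if a certain class
$$ \ob(u) \in \Lie(A^\vee) \otimes \Lie(A') \otimes I $$
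vanishes. This class is functorial in $(S,I)$ and additive in $u$, it satisfies
the Leibniz rule for compositions, and it depends only on the $p$-divisible
groups.

The obstruction to lifting a line bundle $L$ lies in
$H^2(A, \cO_A) \otimes I = \bigwedge^2 \Lie(A^\vee) \otimes I$. Up to sign,
$\ob(\phi_L)$ is its image under the map
$x \wedge y \mapsto x \otimes y - y \otimes x$, which is injective in every
characteristic. Hence $L$ lifts if and only if $\phi_L$ does, and
$\ob(\phi_L)$ is an alternating tensor. Together with Grothendieck's existence
theorem, this shows that theorem \ref{thmA} is a statement about $\cM_{g,r}$.

\begin{prop}\label{lower}
i) For $z \in \cM_{g,r}(k)$ we have $\dim Z(z) \ge 1 + h^2 - r\binom{h}{2}$.

ii) Assume that the $k$-algebra $O \otimes k$ is generated by one element, and
let $z \in \cH_O(k)$. Then $\dim Z(z) \ge 1 + h$, and $\Spec \widehat{\cO}_z$
is defined in $\Def(A)$ by $g(g-1)$ equations.
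\end{prop}

{\em Proof.}
Consider a deformation of $A$ over a complete noetherian local ring
$(P, \fm)$, and let $J$ be the ideal of the locus to which some given
homomorphisms lift. For large $s$, the image $I$ of $J$ in
$S = P/(\fm J + \fm^s)$ is $J/\fm J$, by the Artin-Rees lemma. The
homomorphisms lift to the quotient of $S$ by the coordinates of their
obstruction classes. So these coordinates span $J/\fm J$.

i) We start from $\Def(X)$ and impose the $\phi_i$ one after the other. Each of
them respects the decompositions of $A[p^\infty]$ and $A^\vee[p^\infty]$, and
its ordinary part extends to the canonical lifts. Thus $\ob(\phi_i)$ is an
alternating element of $\Lie(X^\vee)^{\otimes 2} \otimes I$, and $\phi_i$
contributes at most $\binom{h}{2}$ equations.

ii) As before, $\lambda$ contributes at most $\binom{h}{2}$ equations. Once
$\lambda$ has been lifted, it identifies $\ob(\iota(a))$ with
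$\ob(\lambda \iota(a))$, which is an alternating element of
$\Lie(X^\vee)^{\otimes 2} \otimes I$. The map $a \mapsto \ob(\iota(a))$ extends
to a $k$-linear derivation $\partial$ on $O \otimes k$. If $t$ generates this
algebra, the Leibniz rule shows that the coordinates of every $\partial(a)$ are
linear combinations of those of $\partial(t)$. So all of $O$ contributes at
most $\binom{h}{2}$ equations, and $\dim Z(z) \ge 1 + h^2 - h(h-1)$. Starting
from $\Def(A)$ instead of $\Def(X)$, we obtain the last assertion. \qed

\section{Families with constant Newton polygon}
\label{newton}

In this section $X$ is an arbitrary $p$-divisible group over $k$, with
covariant isocrystal $N$. Let $\lambda \colon X \lto X^\vee$ be an isogeny
which induces an alternating form $\psi$ on $N$, and let $B \subseteq \End(X)$
be a commutative $\Z_p$-algebra of self-adjoint endomorphisms. We attach two
numbers $d$ and $\delta$ to these data.

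Let $\fh \subseteq \End(N)$ be the subisocrystal of those linear maps which are
skew-adjoint for $\psi$ and commute with $B$. We define
$$ d = \text{the sum of the positive slopes of } \fh,
   \text{ counted with multiplicity}. $$
This is an integer.

Let $\cR$ be the reduced scheme underlying the Rapoport-Zink space of $X$
without additional structure (\cite{RZ}, Theorem 2.16). It is locally of finite
type over $k$, and its $k$-valued points are the Dieudonn\'e lattices in $N$.
There are two versions of $\delta$.

{\bf General case.} We put $\delta = \dim \cR$. If the simple isogeny factors
of $X$ have dimensions $m_i$ and heights $m_i + n_i$, and are ordered by
increasing slope, then by Viehmann \cite{V}
\begin{equation}\label{dimGL}
\delta = \sum_i \frac{(m_i - 1)(n_i - 1)}{2} + \sum_{i<j} m_i n_j.
\end{equation}

{\bf Principal case.} Suppose that $\lambda$ is an isomorphism, and choose a
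subring $R \subseteq B$ isomorphic to $W(\F_{p^f})$. Write $\dim X = ef$. The
slopes of $X$ are $\frac12 \pm \nu_1, \dots, \frac12 \pm \nu_e$, each repeated
$f$ times, where $\frac12 \ge \nu_1 \ge \dots \ge \nu_e \ge 0$. Let $\delta$ be
the dimension of the closed subset of $\cR$ formed by the lattices which are
$R$-stable and self-dual up to a power of $p$. Up to perfection, this subset is
an affine Deligne-Lusztig variety for the unramified group
$G \subseteq \Res_{R/\Z_p} GSp_{2e}$ of elements with multiplier in
${\mathbb G}_m$. The dimension formula
$\langle \rho, \mu - \nu \rangle - \frac12 \defect$ of Zhu (\cite{Z}, \S 3; see
also Hamacher \cite{H}) reads
\begin{equation}\label{dimSp}
\delta = f \sum_{i=1}^e (e+1-i)\left(\tfrac12 - \nu_i\right)
         - \tfrac12 \defect.
\end{equation}
Here $\defect \ge 0$ is $e+1$ minus the $\Q_p$-rank of the group of $R$-linear
self-quasi-isogenies of $X$ which preserve $\lambda$ up to $\Q_p^\times$. If
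all $\nu_i$ vanish, this group is an inner form of $G$. Then
$\defect \le \lceil e/2 \rceil$, and for $f=1$ we have equality and
$\delta = \lfloor e^2/4 \rfloor$.

More generally we allow $R$ to be a product of such rings. Then $X$ decomposes
accordingly, and $\delta$ is the sum of the numbers attached to the factors.

\begin{prop}\label{upper}
Let $D$ be a complete noetherian local $k$-algebra with residue field $k$, and
let $\cX$ be a deformation of $(X, \lambda, B)$ over $D$. Assume that
$\Spec D \lto \Def(X)$ is finite and that the Newton polygon of $\cX$ is
constant on $\Spec D$. Then, for either version of $\delta$,
$$ \dim D \le \delta + d. $$
\end{prop}

{\em Remark.} For $B = \Z_p$ this is part of Oort's description \cite{O3} of a
Newton stratum in terms of isogeny leaves and central leaves. What matters here
is that the bound depends only on $R$ and $B \otimes \Q$.

{\em Proof.}
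We may assume that $D$ is a domain. Its perfection $D^{\rm perf}$ is strictly
henselian. Over a strictly henselian perfect ring, passing to the special fibre
is an equivalence between the isogeny categories of $p$-divisible groups with
constant Newton polygon (\cite{CS}, Lemma 4.3.15; compare \cite{OZ}). So the
identity of $X$ extends to a quasi-isogeny
$$ \gamma \colon X \otimes D^{\rm perf} \lto \cX \otimes D^{\rm perf}, $$
compatible with $\lambda$ and $B$. It defines a morphism from
$\Spec D^{\rm perf}$ to a closed subscheme of $\cR$ of dimension at most
$\delta$. This morphism factors through the noetherian ring $D^{1/p^s}$ for
some $s$. Let $\Spec D_1$ be a reduced irreducible component of maximal
dimension of the fibre of $\Spec D^{1/p^s} \lto \cR$ through the closed point.
Then $\dim D_1 \ge \dim D - \delta$, and $\gamma$ is an isomorphism over
$C = D_1^{\rm perf}$. It remains to prove that $\dim D_1 \le d$.

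We use the description of quasi-endomorphisms in \cite{CS}, \S\S 4.1, 4.2. As a
functor on $k$-algebras, the algebra of quasi-endomorphisms of $X$ is the
direct sum of the locally profinite part $\End(X) \otimes \Q$ and a nilpotent
ideal $\widetilde{H}$. Here $\widetilde{H}$ is the universal cover of a
connected $p$-divisible group $H$, built from the homomorphisms between the
isoclinic parts of $X$ of different slopes, and the slopes of $H$ are the
positive slopes of $\End(N)$. Let $y \mapsto y^\dagger$ be the adjoint with
respect to $\lambda$. The maps $y \mapsto y + y^\dagger$ and
$y \mapsto by - yb$, $b \in B$, are quasi-endomorphisms of $H$, and are given
by the same formulas on the isocrystal. Since the isogeny category over $k$ is
semisimple, their common kernel is the universal cover of a $p$-divisible group
$H'$ whose slopes are the positive slopes of $\fh$. Thus $\dim H' = d$ and
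$$ \widetilde{H}' \cong
   \Spf k[[y_1^{1/p^\infty}, \dots, y_d^{1/p^\infty}]]. $$

Let $\fm$ be the maximal ideal of $D_1$, and let $\fa \subset D_1$ be the ideal
generated by the maximal ideal of the universal deformation ring of $X$. By the
finiteness assumption, $D_1/\fm\fa$ is artinian. By rigidity, the identity of
$X$ extends to a quasi-isogeny $\rho$ from the constant deformation to $\cX$
over $D_1/\fm\fa$, compatible with $\lambda$ and $B$. The locus where $\rho$ is
an isomorphism is a closed subscheme (\cite{RZ}, Proposition 2.9). The
deformation is trivial there, so $\fa$ vanishes on it.

Over $\overline{C} = C/\fm\fa C$, whose spectrum is a single point, consider
$u = \gamma^{-1}\rho$. It is the identity on the special fibre, commutes with
$B$ and satisfies $u^\dagger u = 1$. Hence $u - 1$ lies in the nilpotent ideal
$\widetilde{H}(\overline{C})$, and $\log u \in \widetilde{H}'(\overline{C})$.
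Denote the coordinates of $\log u$ by $y_i^{1/p^s} \in \overline{C}$. Modulo
all of these we have $u = 1$, so that $\rho = \gamma$ is an isomorphism and
$\fa$ vanishes. As $\fa$ is finitely generated, there is an $s$ such that
$$ \fa C \subseteq (x_1, \dots, x_d) C + \fm\fa C, $$
where $x_i$ is a lift of $y_i^{1/p^s}$ to the maximal ideal of $C$. By
Nakayama's lemma, $\fa C \subseteq (x_1, \dots, x_d)C$. This inclusion holds
already in one of the noetherian local rings $D_1^{1/p^t}$. In that ring
$x_1, \dots, x_d$ therefore generate an ideal of definition, and Krull's
theorem gives $\dim D_1 \le d$. \qed

\section{Lifting of points}
\label{lifting}

We now combine the two estimates. For a point $z$, let $X$ again be the part of
$A[p^\infty]$ with slopes strictly between $0$ and $1$. We equip it with the
quasi-polarization induced by $\phi_1$ or $\lambda$, and with an algebra $B$ of
self-adjoint endomorphisms which extend over $Z(z)$.

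\begin{lem}\label{key}
Let $U$ be an open subscheme of $\cM_{g,r}$ or of $\cH_O$. Suppose that for
every $z \in U(k)$ we have $\dim Z(z) > \delta + d$, for some choice of $B$ and
of the version of $\delta$. Then $U$ is topologically flat.
\end{lem}

{\em Proof.}
Suppose that some irreducible component of $U$ is contained in the special
fibre. Choose a closed point $z$ on it which lies on no other component, and at
which the Newton polygon is the generic one. On a neighbourhood of $z$, and
hence on $Z(z)$, the element $p$ is nilpotent and the Newton polygon is
constant. Proposition \ref{upper}, applied to $Z(z)_{\rm red}$, gives
$\dim Z(z) \le \delta + d$, a contradiction. \qed

\subsection{Line bundles}

\begin{prop}
In cases i)--iv) of theorem \ref{thmA}, the tuple $(A, L_1, \dots, L_r)$ lifts.
\end{prop}

{\em Proof.}
The case $r=1$ is the theorem of \cite{Mu}, \cite{NO}. Since the $p$-rank is
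lower semicontinuous, each of the other conditions defines an open subscheme of
$\cM_{g,r}$ containing the generic fibre. We check the hypothesis of lemma
\ref{key}.

First let $h \le 3$. We take $B = \Z_p$ and use (\ref{dimGL}). If $X$ is
supersingular, then $\delta = \binom{h}{2}$ and $d = 0$. The only other
possibility is $h=3$ with slopes $\frac13$, $\frac23$. Then $\delta = 1$, and
the only positive slope of $\fh$ is $\frac13$, with multiplicity $6$, so $d=2$.
Thus always $\delta + d = \binom{h}{2}$. By proposition \ref{lower} it is
enough to have
$$ h^2 \ge (r+1)\binom{h}{2}, $$
and this holds if $h \le 1$, if $h = 2$ and $r \le 3$, and if $h = 3$ and
$r = 2$.

Now let $h = 4$, $r = 2$, and let $\phi_1$ be of degree prime to $p$. We take
$B = \Z_p[\alpha]$, where $\alpha = \phi_1^{-1}\phi_2 \in \End(X)$, and use
(\ref{dimSp}) with $R = \Z_p$. There are three Newton polygons:
$$
\renewcommand{\arraystretch}{1.3}
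\begin{array}{c|c|c|c|l}
\text{slopes of } X & (\nu_i)_i & \defect & \delta &
   \text{positive slopes of } {\mathfrak{sp}}(N) \\ \hline
\frac12 & (0,0,0,0) & 2 & 4 & \text{none} \\
\frac13, \frac12, \frac23 & (\frac16,\frac16,\frac16,0) & 3 & 2 &
   \frac16 \text{ and } \frac13, \text{ six times each} \\
\frac14, \frac34 & (\frac14,\frac14,\frac14,\frac14) & 3 & 1 &
   \frac12, \text{ ten times}
\end{array}
$$
In each case $\delta + d \le 6$. If $\alpha \in \Z_p$, then $\phi_2$ imposes no
condition on $Z(z)$, so $\dim Z(z) \ge 11$ and we are done. Assume that
$\alpha$ is not a scalar. Since $\dim Z(z) \ge 5$, we have to show that
$\delta + d \le 4$. In the first case this is clear.

In the second case, the part of ${\mathfrak{sp}}(N)$ of slope $\frac16$ is the
space of linear maps $N_{1/3} \lto N_{1/2}$ between the isoclinic parts. It has
rank $6$, so it is a simple isocrystal. If it were contained in $\fh$, all
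these maps would commute with $\alpha$. Then $\alpha$ would be a scalar on
$N_{1/3} \oplus N_{1/2}$, and by self-adjointness on $N$. So the slope
$\frac16$ does not occur in $\fh$, and $d \le 2$.

In the third case, $N_{1/4}$ is simple, and $\alpha$ generates a field of
degree $2$ or $4$ in its endomorphism algebra. After extending scalars,
$\alpha$ is therefore diagonalizable on $N_{1/4}$, with two eigenspaces of
dimension $2$ or four of dimension $1$. The part of $\fh$ of slope $\frac12$ is
the space of symmetric bilinear forms on $N_{1/4}$ for which these eigenspaces
are mutually orthogonal. It has dimension at most $6$, so $d \le 3$. \qed

\subsection{Real multiplication}

Let $(A, \lambda, \iota) \in \cH_O(k)$. The isocrystal of $A$ is the orthogonal
sum of its parts $N_v$, for the places $v | p$ of $F$, and $N_v$ is free of
rank $2$ over $F_v \otimes_{\Z_p} W$ (see \cite{R}, \S 1). So its slopes are of
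the form $\frac12 \pm \nu_v$, each repeated $[F_v : \Q_p]$ times. The
skew-adjoint $F_v$-linear endomorphisms of $N_v$ form the Lie algebra
${\mathfrak{sl}}_2(F_v \otimes W)$. Hence, if $B$ is the image of
$O \otimes \Z_p$, the contribution of $N_v$ to $d$ is
\begin{equation}\label{dHilbert}
2 \nu_v \, [F_v : \Q_p].
\end{equation}

\begin{prop}\label{flat}
If $O/pO$ satisfies condition i) of theorem \ref{thmB}, then $\cH_O$ is a flat
local complete intersection over $W$.
\end{prop}

{\em Proof.}
The algebra $O \otimes k$ is generated by one element, so $\dim Z(z) \ge h+1$
for all $z$. We claim that $\delta + d \le h$, where $B$ is the image of
$O \otimes \Z_p$ in $\End(X)$ and $R$ is the image of its maximal \'etale
subalgebra $\prod_j W(\F_{p^{f_j}})$.

Both sides are sums over the local factors of $O \otimes \Z_p$. Fix one of them
for which the corresponding summand of $X$ is non-zero, and write $f = f_j$.
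This summand has dimension $ef$ for some $e \le e_j$. By (\ref{dimSp}) and
(\ref{dHilbert}), its contribution to $\delta + d$ is the integer
$f c_e - \frac12 \defect$, where
$$ c_e = \frac{e(e+1)}{4} + \sum_{i=1}^e (i + 1 - e)\nu_i. $$
Explicitly,
$$ c_1 = \tfrac12 + \nu_1, \quad c_2 = \tfrac32 + \nu_2, \quad
   c_3 = 3 - \nu_1 + \nu_3, \quad c_4 = 5 - 2\nu_1 - \nu_2 + \nu_4. $$
For $e \le 3$ we have $c_e \le e$, as required. If $e = 4$, then $f = 1$. In
this case either $\nu_1 > 0$, and the contribution is an integer smaller than
$5$, or all $\nu_i$ vanish, and it equals $\lfloor 4^2/4 \rfloor = 4$. This
proves the claim.

By lemma \ref{key}, $\cH_O$ is topologically flat. So for every
$z \in \cH_O(k)$ the ring $\widehat{\cO}_z$ has dimension $g+1$. By proposition
\ref{lower} it is the quotient of a regular local ring of dimension $g^2+1$ by
$g(g-1)$ elements, and hence a complete intersection. In particular $\cH_O$ has
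no embedded components, and flatness follows. \qed

\section{The case of cubic orders}
\label{cubic}

\begin{prop}
For every order $O$ in a totally real cubic field, $\cH_O$ is topologically
flat.
\end{prop}

This is theorem \ref{thmC}. If $O \otimes k$ is generated by one element, it
follows from proposition \ref{flat}. Otherwise
$O/pO \cong \F_p[x,y]/(x,y)^2$. Then the binary cubic form attached to $O$ is
divisible by $p$, which means that $O = \Z + pO'$ for a larger order $O'$ (see
\cite{GGS}, \S\S 4, 5). By induction on the discriminant, we may assume that
$\cH_{O'}$ is topologically flat. We pass from $O'$ to $O$ by a Hecke
correspondence.

Let $\cA$ be the moduli scheme of principally polarized abelian threefolds over
$W$; it is smooth of relative dimension $6$. Let $\cA_0(p)$ be the scheme of
isogenies $\pi \colon (A', \lambda') \lto (A, \lambda)$ of such threefolds with
$\pi^*\lambda = p\lambda'$. It is flat of relative dimension $6$ over $W$ (see
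\cite{G1}). We map it to $\cA$ via $A'$, and put
$$ \cY = \cH_{O'} \times_{\cA} \cA_0(p). $$
For $a \in O'$, the quasi-endomorphism $\pi \circ pa \circ \pi^{-1}$ of $A$ is
a symmetric endomorphism. So we obtain a morphism $\cY \lto \cH_O$.

\begin{lem}\label{surj}
The map $\cY(k) \lto \cH_O(k)$ is surjective.
\end{lem}

{\em Proof.}
Let $M$ be the Dieudonn\'e module of a point of $\cH_O$. In this section $F$
and $V$ denote Frobenius and Verschiebung. We have $M = M^\vee$ and
$pO'M \subseteq M$. Since $O'$ is self-adjoint, it follows that
$pO'M \subseteq (O'M)^\vee$. Let $M' \supseteq O'M$ be maximal among the
$O'$-stable Dieudonn\'e lattices with $pM' \subseteq M'^\vee$. Then
$$ M \subseteq M' \subseteq p^{-1}M'^\vee \subseteq p^{-1}M, $$
so $Q = p^{-1}M'^\vee/M'$ is a $k$-vector space, on which $p^2\psi$ induces an
alternating form. By maximality, $Q$ has no non-zero isotropic subspace which
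is stable under $F$, $V$ and $O'$. Now $FQ$ and $VQ$ are stable, and they are
isotropic because $\psi(Fx,Fy) = p\psi(x,y)^\sigma$, and similarly for $V$. So
they vanish. But then any common eigenvector of $O'$ would span a stable
isotropic line. Hence $Q = 0$. The lattice $pM' \subseteq M$ is thus self-dual
for $p^{-1}\psi$, and defines the required point of $\cY$. \qed

\begin{lem}\label{dimY}
The special fibre of $\cY$ has dimension at most $3$.
\end{lem}

{\em Proof.}
We fix a Newton polygon, and apply section \ref{newton} to the whole of
$A'[p^\infty]$, with $B = O' \otimes \Z_p$ and $R = \Z_p$. By proposition
\ref{upper}, the Newton stratum in $\cH_{O'}$ has dimension at most
$\delta + d$. The points of a fibre of $\cY \lto \cH_{O'}$ correspond to
lattices in a fixed isocrystal which are self-dual up to a factor $p$, so the
fibres have dimension at most $\delta$. From (\ref{dimSp}) and
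(\ref{dHilbert}) we get
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
(\nu_i)_i & (\frac12,\frac12,\frac12) & (\frac12,\frac12,0) & (\frac12,0,0) &
   (\frac16,\frac16,\frac16) & (0,0,0) \\ \hline
\delta & 0 & 0 & 1 & 1 & 2 \\
d & 3 & 2 & 1 & 1 & 0
\end{array}
$$
Thus $2\delta + d \le 3$, except in the supersingular case.

The supersingular locus of $\cA$ has dimension $2$, and the points with
$a$-number $1$ are dense in it (\cite{LO}, Theorem 4.9). The morphism
$\cH_{O'} \lto \cA$ is unramified. So the supersingular part of $\cY$ with
$a(A') \ge 2$ has dimension at most $1 + 2$. It remains to show that the fibre
over a supersingular point with $a(A') = 1$ has dimension at most $1$.

In this case the Dieudonn\'e module of $A'[p]$ is generated by one element $m$.
It has the basis $m, Fm, F^2m, Vm, V^2m, F^3m$, and its socle is
$kF^3m = kV^3m$. A submodule of dimension $3$ contains the socle and lies in
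the radical. So it is determined by an $F$- and $V$-stable plane in the
quotient of the radical by the socle, which has the basis
$Fm, F^2m, Vm, V^2m$. If such a plane contains a vector involving $Fm$, then it
contains $F^2m$, and similarly for $V$. These two things cannot both happen.
Hence the plane is one of
$$ \langle F^2m, V^2m \rangle, \quad \langle F^2m, Fm + cV^2m \rangle, \quad
   \langle V^2m, Vm + cF^2m \rangle, \qquad c \in k. $$
The kernels of the isogenies in the fibre therefore vary in a family of
dimension at most $1$. \qed

{\em Proof of the proposition.}
The scheme $\cH_{O'} \times_W \cA_0(p)$ is topologically flat, with generic
fibre of pure dimension $9$. Since $\cA$ is smooth, $\cY$ is locally defined in
it by $6$ equations. An irreducible component of $\cY$ contained in the special
fibre would thus have dimension at least $10 - 6 = 4$, which lemma \ref{dimY}
excludes. So all points of $\cY(k)$ lift, and by lemma \ref{surj} so do all
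points of $\cH_O(k)$. \qed

\section{Points which do not lift}
\label{counter}

The special fibre of the closure of the generic fibre of a $W$-scheme locally
of finite type has dimension at most that of the generic fibre. So in order to
find points which do not lift, it suffices to find large families in
characteristic $p$.

Let $E/k$ be a supersingular elliptic curve, let $(A_0, \lambda_0)$ be a
principally polarized abelian variety isogenous to a power of $E$, and let $T$
be an irreducible affine subvariety of the space $\cR$ attached to
$A_0[p^\infty]$. Over $T$ we have an abelian scheme $A_T$ with a $p$-power
quasi-isogeny from $A_0 \times T$. Its denominators are bounded, so for large
$s$ the elements of $p^s\End(A_0)$ act on $A_T$, and $p^s\lambda_0$ induces a
polarization. If $T$ consists of self-dual lattices, $\lambda_0$ itself induces
a principal polarization. The map from $T$ to the moduli space of polarized
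abelian varieties is quasi-finite. Indeed, by the positivity of the Rosati
involution, there are only finitely many quasi-isogenies with bounded
denominator between two abelian varieties which respect given polarizations.

Below, $(A_0, \lambda_0)$ is, up to an isogeny of degree prime to $p$, the
tensor product of $E$ with a positive definite lattice. An endomorphism of
$E[p^\infty]$ of degree $p$ then gives a similitude with multiplier of
valuation $1$. Hence the dimension (\ref{dimSp}) is attained by a family of
self-dual lattices.

\subsection{Line bundles}

\begin{prop}
The converse assertion of theorem \ref{thmA} holds.
\end{prop}

{\em Proof.}
Since we may add trivial line bundles, it is enough to treat the pairs
$$ (h,r) = (2,4), \quad (3,3), \quad (4,3), \quad \text{and } (h,2)
   \text{ with } h \ge 4. $$
Let $A_0 = E^h$ with the product polarization. For $(h,r) = (4,2)$ we take $T$
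of dimension $6$, which is possible by (\ref{dimGL}). In the other cases we
take a family $T$ of self-dual lattices of dimension $\lfloor h^2/4 \rfloor$.
Let $U$ be a connected component of the ordinary locus of the modular curve
over $k$. Over $T \times U^{g-h}$ we consider
$$ A = A_T \times E_{h+1} \times \dots \times E_g $$
with the product polarization $\phi_1$, where the $E_i$ are the universal
elliptic curves. All fibres have $p$-rank $g-h$.

We define symmetric quasi-endomorphisms of $A$ as follows. Let
$\alpha_2 = \diag(1, 2, \dots, g)$. If $r \ge 3$, let $\alpha_3$ act on $E^h$
by the matrix all of whose entries are $1$. If $r = 4$, so that $h=2$, let
$\alpha_4$ act on $E^2$ by
$\left( \begin{smallmatrix} 0 & u \\ \bar u & 0 \end{smallmatrix} \right)$,
where $u \in \End(E) \setminus \Z$. On the $E_i$ we let $\alpha_3$ and
$\alpha_4$ act by $0$. For large $s$, the maps $\phi_i = p^s\phi_1\alpha_i$
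are symmetric homomorphisms, and we get a quasi-finite morphism
$T \times U^{g-h} \lto \cM_{g,r}$. Let $\cN$ be the connected component which
contains its image.

The $\Q$-algebra generated by $\alpha_2, \dots, \alpha_r$ is the product of
$\Q^{g-h}$ with
$$ \Q^h \quad (r=2), \qquad M_h(\Q) \quad (r=3), \qquad
   M_2(\Q(u)) \quad (r=4). $$
By rigidity it acts faithfully, up to isogeny, on every fibre of the universal
abelian scheme over $\cN$. So every geometric fibre is isogenous to a product
of $g$ elliptic curves. If $r \ge 3$, the first $h$ of them are isogenous to
each other, and if $r=4$ these have complex multiplication. In characteristic
zero, such a point of $\cN$ is defined over the algebraic closure of the field
generated by the $j$-invariants. Hence the generic fibre of $\cN$ has dimension
at most $c + g - h$, where $c = h, 1, 0$ for $r = 2, 3, 4$, respectively.

In each of our cases $\dim T > c$. Thus some $k$-valued point of
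$T \times U^{g-h}$ does not lift. \qed

\subsection{Real multiplication}

In theorem \ref{thmB}, the implication from i) to ii) is proposition
\ref{flat}, and ii) clearly implies iii). The following proposition completes
the proof.

\begin{prop}
Let $\overline{O} = \prod_j \F_{p^{f_j}}[t]/(t^{e_j})$, where $e_1 \ge 5$, or
$e_1 = 4$ and $f_1 \ge 2$. Then there is an order $O$ in a totally real field,
with $O/pO \cong \overline{O}$, such that the special fibre of $\cH_O$ has
dimension larger than $g$.
\end{prop}

{\em Proof.}
Let $R_j = W(\F_{p^{f_j}})$. By weak approximation and Krasner's lemma there is
a totally real field $F$ whose ring of integers satisfies
$O_F \otimes \Z_p = \prod_j R_j^{e_j}$. The trace form defines a polarization
of degree prime to $p$ on $E \otimes_\Z O_F$. It descends along an isogeny of
degree prime to $p$ to a principal polarization on an abelian variety $A_0$.
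The order $O_0 = F \cap \End(A_0)$ is maximal at $p$ and acts by symmetric
endomorphisms. Write $A_0[p^\infty] = \bigoplus_j X_j$ according to the above
product.

Let $T$ be a family of maximal dimension of self-dual $R_1$-stable lattices in
the isocrystal of $X_1$; we leave the other $X_j$ unchanged. Writing $e = e_1$
and $f = f_1$, we get from (\ref{dimSp})
$$ \dim T - ef \ \ge\ \frac{fe(e-3)}{4}
   - \frac12 \left\lceil \frac{e}{2} \right\rceil \ >\ 0. $$
Indeed, the middle term equals $f-1$ if $e = 4$, and is at least
$(e^2 - 4e - 1)/4$ if $e \ge 5$.

Choose $\beta_j \in R_j^{e_j}$ with pairwise distinct coordinates, and a large
integer $s$. Let $O \subseteq O_0$ be the order which agrees with $O_0$ away
from $p$ and satisfies
$$ O \otimes \Z_p = \prod_j R_j[p^s\beta_j]. $$
Then $O/pO \cong \overline{O}$, and $O$ acts on $A_T$.

At a closed point coming from $T$, the formal neighbourhood in the special
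fibre of $\cH_O$ is the product of the deformation spaces over $k$ of the
summands of the $p$-divisible group, with their polarizations and $O$-actions.
The first factor has dimension at least $\dim T > e_1f_1$. For $j > 1$, the
$j$-th factor contains the space of those deformations to which the action of
the unramified maximal order $R_j^{e_j}$ extends, and this space is smooth of
dimension $e_jf_j$ (see \cite{R}). The total dimension is therefore larger than
$\sum e_jf_j = g$. \qed

{\bf Example.} For $\overline{O} = \F_p[t]/(t^4)$ the same construction gives
$\dim T = 4$. The resulting scheme $\cH_O$ is flat, by proposition \ref{flat},
and its special fibre has an irreducible component all of whose points are
supersingular. A general point of this component lifts to characteristic zero,
although it has no ordinary deformation with real multiplication by $O$.

\begin{thebibliography}{CCO}

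\bibitem[CCO]{CCO} C.-L. Chai, B. Conrad, F. Oort, {\em Complex multiplication
and lifting problems}, Math. Surveys Monogr. {\bf 195}, Amer. Math. Soc. 2014.

\bibitem[CS]{CS} A. Caraiani, P. Scholze, {\em On the generic part of the
cohomology of compact unitary Shimura varieties}, Ann. of Math. {\bf 186}
(2017).

\bibitem[D]{D} P. Deligne, {\em Rel\`evement des surfaces K3 en
caract\'eristique nulle}, in: Surfaces alg\'ebriques, Lecture Notes in Math.
{\bf 868}, Springer 1981.

\bibitem[Deu]{Deu} M. Deuring, {\em Die Typen der Multiplikatorenringe
elliptischer Funktionenk\"orper}, Abh. Math. Sem. Univ. Hamburg {\bf 14}
(1941).

\bibitem[DP]{DP} P. Deligne, G. Pappas, {\em Singularit\'es des espaces de
modules de Hilbert, en les caract\'eristiques divisant le discriminant},
Compositio Math. {\bf 90} (1994).

\bibitem[G1]{G1} U. G\"ortz, {\em On the flatness of local models for the
symplectic group}, Adv. Math. {\bf 176} (2003).

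\bibitem[G2]{G2} U. G\"ortz, {\em Topological flatness of local models in the
ramified case}, Math. Z. {\bf 250} (2005).

\bibitem[GGS]{GGS} W. T. Gan, B. Gross, G. Savin, {\em Fourier coefficients of
modular forms on $G_2$}, Duke Math. J. {\bf 115} (2002).

\bibitem[H]{H} P. Hamacher, {\em The geometry of Newton strata in the reduction
modulo $p$ of Shimura varieties of PEL type}, Duke Math. J. {\bf 164} (2015).

\bibitem[LO]{LO} K.-Z. Li, F. Oort, {\em Moduli of supersingular abelian
varieties}, Lecture Notes in Math. {\bf 1680}, Springer 1998.

\bibitem[LOl]{LOl} M. Lieblich, M. Olsson, {\em Fourier-Mukai partners of K3
surfaces in positive characteristic}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 48}
(2015).

\bibitem[Me]{Me} W. Messing, {\em The crystals associated to Barsotti-Tate
groups}, Lecture Notes in Math. {\bf 264}, Springer 1972.

\bibitem[Mi]{Mi} J. S. Milne, {\em Abelian motives and Shimura varieties in
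nonzero characteristic}, arXiv:2508.09972.

\bibitem[Mu]{Mu} D. Mumford, {\em Bi-extensions of formal groups}, in:
Algebraic Geometry (Bombay 1968), Oxford Univ. Press 1969.

\bibitem[NO]{NO} P. Norman, F. Oort, {\em Moduli of abelian varieties}, Ann. of
Math. {\bf 112} (1980).

\bibitem[O1]{O1} F. Oort, {\em Finite group schemes, local moduli for abelian
varieties, and lifting problems}, Compositio Math. {\bf 23} (1971).

\bibitem[O2]{O2} F. Oort, {\em CM-liftings of abelian varieties}, J. Algebraic
Geom. {\bf 1} (1992).

\bibitem[O3]{O3} F. Oort, {\em Foliations in moduli spaces of abelian
varieties}, J. Amer. Math. Soc. {\bf 17} (2004).

\bibitem[OS]{OS} A. Oswal, A. N. Shankar, {\em Almost ordinary abelian
varieties over finite fields}, arXiv:1901.01589.

\bibitem[OZ]{OZ} F. Oort, Th. Zink, {\em Families of $p$-divisible groups with
constant Newton polygon}, Doc. Math. {\bf 7} (2002).

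\bibitem[R]{R} M. Rapoport, {\em Compactifications de l'espace de modules de
Hilbert-Blumenthal}, Compositio Math. {\bf 36} (1978).

\bibitem[RZ]{RZ} M. Rapoport, Th. Zink, {\em Period spaces for $p$-divisible
groups}, Ann. of Math. Studies {\bf 141}, Princeton Univ. Press 1996.

\bibitem[V]{V} E. Viehmann, {\em Moduli spaces of $p$-divisible groups},
J. Algebraic Geom. {\bf 17} (2008).

\bibitem[Y]{Y} C.-F. Yu, {\em Lifting abelian varieties with additional
structures}, Math. Z. {\bf 242} (2002).

\bibitem[Z]{Z} X. Zhu, {\em Affine Grassmannians and the geometric Satake in
mixed characteristic}, Ann. of Math. {\bf 185} (2017).

\end{thebibliography}

\end{document}
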